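\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\D}{\mathsf D}
\newcommand{\Dp}{\mathsf D^{\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Total variation between mixtures of products]{Total Variation Distance between Mixtures of Product Distributions: a Square-Function Formula and Product Tests}
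\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the total variation distance between two mixtures of product measures. It is accurate up to a factor that depends only on the number of components, and not on the dimension, the marginals or the weights. Up to such a factor, the distance is also attained by one complex-valued product test function, and this second result holds in arbitrary normed spaces. Consequently, local measurements nearly optimally distinguish mixtures of boundedly many product quantum states, and parallel tests nearly optimally distinguish mixtures of boundedly many product channels.
\end{abstract}
\maketitle

\section{Main results}

Avital, Kontorovich, Vershynin and Zou~\cite{AKVZ} determined the total variation distance between two product measures up to universal constants: it is \(\min\{1,\E(\sum_jU_j^2)^{1/2}\}\), where the \(U_j\) are independent midpoint scores. We treat mixtures of products. These describe latent class models, and their distances govern tests between finite composite hypotheses. The new difficulty is that components can cancel to high order, so the distance between two mixtures cannot be read off the distances between their components.

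For finite alphabets the problem has been studied algorithmically. With a fixed number of components, there are randomized~\cite{FFYZ} and deterministic~\cite{Fu} relative-approximation schemes, and the randomized scheme of~\cite{BCFM} is polynomial in that number too. We look instead for a dimension-free formula, valid on all measurable spaces, and for a description of nearly optimal tests.

For \(j\in[n]\) and \(\ell\in[k]\), let \(P_{j\ell}\) be a probability measure on a measurable space \(\mathsf X_j\). Given probability vectors \(\alpha,\beta\) on \([k]\), put
\[
\mathbf P_\ell:=\bigotimes_{j=1}^nP_{j\ell},\qquad
\mathbf P:=\sum_{\ell=1}^k\alpha_\ell\mathbf P_\ell,\qquad
\mathbf Q:=\sum_{\ell=1}^k\beta_\ell\mathbf P_\ell,\qquad
c:=\alpha-\beta.
\]
Weights may vanish, so \(k\) counts the components of both mixtures together. Write \(H^2(P,Q):=1-\int\sqrt{\dd P\,\dd Q}\), and join \(\ell\) to \(\ell'\) if
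\[
\sum_{j=1}^nH^2(P_{j\ell},P_{j\ell'})\le k^3.
\]
The connected components of this graph are the \emph{clusters}. For a cluster \(\cC\), take independent \(Z_j\sim M_j\) and define the scores by
\[
M_j:=\frac1{|\cC|}\sum_{\ell\in\cC}P_{j\ell},\qquad
U_{j\ell}:=\frac{\dd P_{j\ell}}{\dd M_j}(Z_j)-1\quad(\ell\in\cC).
\]

\begin{theorem}\label{thm:score}
Up to factors depending only on \(k\),\footnote{We write \(a\lesssim_kb\) if \(a\le\exp(Ck^C)\,b\) for a universal constant \(C\), and \(a\asymp_kb\) if also \(b\lesssim_ka\). Without the subscript, the factor is universal.}
\begin{equation}\label{eq:main}
\TV(\mathbf P,\mathbf Q)\asymp_k
\sum_{\cC}\E\Bigl(\sum_{\ell,\ell'\in\cC}c_\ell c_{\ell'}\prod_{j=1}^n\bigl(1+U_{j\ell}U_{j\ell'}\bigr)\Bigr)^{1/2}.
\end{equation}
\end{theorem}

The expression under the root equals \(\sum_{J\subseteq[n]}\bigl(\sum_{\ell\in\cC}c_\ell\prod_{j\in J}U_{j\ell}\bigr)^2\), so the root is the square function of a Hoeffding expansion. For two nearby products, the lowest-order term of this sum is \(4\sum_jU_j^2\), as in~\cite{AKVZ}. The classical comparison of an \(L^1\) norm with this square function~\cite{Bourgain,dlPG} has constants that grow with the degree, and here the degree is \(n\).

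The second theorem identifies the tests, and it does not need measures. Let \(\cX_j\) be a complex normed space with a distinguished linear functional \(\tau_j\) of norm one. Call \(x\in\cX_j\) a \emph{state} if \(\|x\|=\tau_j(x)=1\). Probability measures, density matrices, Markov kernels and quantum channels are all states. For vectors \(x_{j\ell}\in\cX_j\) and \(c\in\C^k\), define
\[
\D(c):=\sup_{\|F\|\le1}\Bigl|\sum_{\ell=1}^kc_\ell F(x_{1\ell},\dots,x_{n\ell})\Bigr|,
\qquad
\Dp(c):=\sup_{\|\varphi_j\|\le1}\Bigl|\sum_{\ell=1}^kc_\ell\prod_{j=1}^n\varphi_j(x_{j\ell})\Bigr|,
\]
where \(F\) ranges over multilinear forms and the \(\varphi_j\) over linear functionals. These are the projective and injective norms of the tensor \(\sum_\ell c_\ell\bigotimes_jx_{j\ell}\).

\begin{theorem}\label{thm:product}
There are constants \(C_k\le\exp(Ck^6)\) such that, for every \(n\), all states \(x_{j\ell}\) and all \(c\in\C^k\),
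\[
\Dp(c)\le\D(c)\le C_k\,\Dp(c).
\]
In particular,
\begin{equation}\label{eq:additive}
\TV(\mathbf P,\mathbf Q)\asymp_k
\sup_{h_j:\,\mathsf X_j\to\mathbb R}
\Bigl|\int e^{\mathrm i\sum_jh_j(x_j)}\,\dd(\mathbf P-\mathbf Q)(x)\Bigr|,
\end{equation}
where the \(h_j\) are measurable.
\end{theorem}

For general tensors of rank \(k\), the two norms are known to agree up to a factor exponential in \(n\)~\cite{FernandezUnzueta}. A bound independent of \(n\) for the ratio of the Frobenius and spectral norms of real rank-two tensors appears in~\cite{EU}. Our constants must grow with \(k\) (Remark~\ref{rem:sharp}), but we do not determine their true order.

\section{The proofs}

We prove Theorem~\ref{thm:product} first. Nearby components are handled by a Taylor expansion in which only the degrees below \(k\) matter, and distant components are separated by interpolation.

For \(S\subseteq[n]\), let \(\D_S\) and \(\Dp_S\) be defined using only the coordinates in \(S\). Vectors in \(\C^k\) are multiplied coordinatewise. For any \(z_1,\dots,z_k\in\C^k\),
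\begin{equation}\label{eq:CH}
\prod_{i=1}^k\bigl(z_i-z_i(i)\one\bigr)=0,
\end{equation}
because the \(\ell\)th factor vanishes at coordinate \(\ell\). Thus \(z_1\cdots z_k\) is a linear combination of its proper subproducts. This is a quantitative form of the fact that mixtures of few products are determined by low-order moments; cf.~\cite{ChenMoitra,GordonSchulman}.

We also use the standard decoupling identity. Partition \(S\) into \(S_1,\dots,S_r\) by giving its elements independent uniform labels. Then every function \(a\) on \(r\)-element sets satisfies
\begin{equation}\label{eq:decouple}
\sum_{J\subseteq S,\ |J|=r}a(J)=\frac{r^r}{r!}\,\E\sum_{j_1\in S_1,\dots,j_r\in S_r}a(\{j_1,\dots,j_r\}),
\qquad\text{and}\qquad\frac{r^r}{r!}\le e^r.
\end{equation}

\begin{lemma}\label{lem:glue}
For \(i\in[m]\), let \(E_i\) be a vector space of dimension at most \(k\), with a seminorm \(p_i(y)=\sup_{\psi\in\Psi_i}|\psi(y)|\) given by a family \(\Psi_i\) of linear functionals. Let \(B\) be a multilinear form with \(|B(y_1,\dots,y_m)|\le\prod_ip_i(y_i)\). Then, for all \(y_{i\ell}\in E_i\),
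\[
\Bigl|\sum_\ell c_\ell B(y_{1\ell},\dots,y_{m\ell})\Bigr|
\le k^m\sup_{\psi_i\in\Psi_i}\Bigl|\sum_\ell c_\ell\prod_i\psi_i(y_{i\ell})\Bigr|.
\]
\end{lemma}

\begin{proof}
Factor out the kernel of \(p_i\) and choose an Auerbach basis, that is, a basis of unit vectors whose coordinate functionals have norm one. Then \(B\) is a sum of at most \(k^m\) products of coordinate functionals, with coefficients of modulus at most one. By the bipolar theorem, each coordinate functional lies in the closed absolutely convex hull of \(\Psi_i\).
\end{proof}

\subsection{First-order perturbations}

Fix states \(b_j\in\cX_j\). For a sequence \(y=(y_j)\) with \(y_j\in\ker\tau_j\), put
\[
g_j(y_j):=\max_{|z|=1}\|b_j+zy_j\|-1,
\qquad
\|y\|_S:=\inf\Bigl\{t>0:\sum_{j\in S}g_j(y_j/t)\le\frac12\Bigr\}.
\]
Each \(g_j\) is nonnegative, convex and zero at the origin, and \(\|y\|_S\) increases with \(S\). This Orlicz-type quantity plays the role of the solution of the scalar equation in~\cite{AKVZ}.

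Call a family of functionals \((\varphi_j)_{j\in S}\) \emph{admissible} if
\[
\varphi_j(b_j)=1\quad(j\in S),\qquad\sum_{j\in S}(\|\varphi_j\|-1)\le1.
\]
Then \(\prod_j\|\varphi_j\|\le e\). Admissibility is preserved by passing to a subfamily, and by replacing any \(\varphi_j\) with \(\varphi_j^\theta:=(1-\theta)\tau_j+\theta\varphi_j\), where \(0\le\theta\le1\). Let \(\Psi_S\) be the set of functionals \(y\mapsto\sum_{j\in S}\varphi_j(y_j)\) with \((\varphi_j)\) admissible.

\begin{lemma}\label{lem:first}
Let \(T=\|y\|_S\).
\begin{enumerate}
\item[(a)] Every admissible family satisfies \(\sum_{j\in S}|\varphi_j(y_j)|\le2T\).
\item[(b)] Some \(\psi\in\Psi_S\) satisfies \(|\psi(y)|\ge T/(2\pi)\).
\item[(c)] For \(s\in\{0,-1\}\), there are functionals \(v_j\) of norm one such that
\[
\Bigl|\prod_{j\in S}v_j(b_j+y_j)-\prod_{j\in S}v_j(b_j+sy_j)\Bigr|\ge\frac1{30}\min\Bigl\{T,\frac1{60}\Bigr\}.
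\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For \(t>T\), a suitable choice of \(z\) gives \(1+|\varphi_j(y_j)|/t\le\|\varphi_j\|(1+g_j(y_j/t))\). Subtract \(1\), sum over \(j\), and use \(\|\varphi_j\|\le2\).

(b) Assume \(T>0\), so that \(\sum_jg_j(y_j/T)=1/2\). By the Hahn--Banach theorem and a rotation, there are unit functionals \(f_j\) with
\[
a_j:=f_j(b_j)\in[0,1],\qquad a_j+|f_j(y_j)|/T\ge1+g_j(y_j/T).
\]
Hence \(L:=\sum_j|f_j(y_j)|/T\) is at least \(1/2\) and at least \(\sum_j(1-a_j)\). Put \(\theta=1/(2L)\) and
\[
a_j':=1-\theta(1-a_j),\qquad
\varphi_j:=\frac{(1-\theta)\tau_j+\theta f_j}{a_j'}.
\]
We have \(\sum_j(1-a_j')\le1/2\), so \(\|\varphi_j\|-1\le1/a_j'-1\le2(1-a_j')\), and the family is admissible. Moreover, \(\sum_j|\varphi_j(y_j)|\ge\theta LT=T/2\). Any finite list of complex numbers has a sublist whose sum has modulus at least \(1/\pi\) times the sum of all the moduli~\cite[Lemma~6.3]{Rudin}. Replace \(\varphi_j\) by \(\tau_j\) outside that sublist.

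(c) Take the family from (b), and choose \(\theta\le1\) with \(\theta T=\min\{T,1/60\}\). By (a), (b) and the inequality \(e^u-1-u\le u^2\) on \([0,1]\),
\[
\Bigl|\prod_j\bigl(1+\theta\varphi_j(y_j)\bigr)-\prod_j\bigl(1+s\theta\varphi_j(y_j)\bigr)\Bigr|
\ge(1-s)\Bigl(\frac{\theta T}{2\pi}-4\theta^2T^2\Bigr)\ge\frac{\theta T}{11}.
\]
Take \(v_j=\varphi_j^\theta/\|\varphi_j^\theta\|\) and note that \(11e<30\).
\end{proof}

\subsection{Nearby components}

Let \(x_{j\ell}=b_j+y_{j\ell}\) with \(y_{j\ell}\in\ker\tau_j\), and write \(y_\ell=(y_{j\ell})_j\). Here the \(x_{j\ell}\) need not be states. Fix \(S\) and \(c\). Put \(w_0:=|\sum_\ell c_\ell|\) and, for \(r\ge1\),
\[
w_r:=\sup\Bigl\{\Bigl|\sum_\ell c_\ell\prod_{i=1}^r\psi_i(y_\ell)\Bigr|:
\ \psi_i\in\Psi_{S_i},\ \ S_1,\dots,S_r\subseteq S\text{ disjoint}\Bigr\}.
\]
Finally, set
\[
\lambda:=60k,\qquad\eta:=\frac1{240k^2},\qquad K:=4(240k\cdot6^k)^k,\qquad W:=\max_{0\le r<k}\lambda^rw_r.
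\]

\begin{proposition}\label{prop:near}
If \(\|y_\ell\|_S\le\eta\) for every \(\ell\), then \(\D_S(c)\le2W\le K\,\Dp_S(c)\).
\end{proposition}

\begin{proof}
\emph{High degrees.} By Lemma~\ref{lem:first}(a), \(|\psi_i(y_\ell)|\le2\eta\); in particular, \(W\) is finite. For \(r\ge k\), apply \eqref{eq:CH} to the first \(k\) of the vectors \(z_i=(\psi_i(y_\ell))_\ell\). This gives
\[
w_r\le\sum_{i=1}^k\binom ki(2\eta)^iw_{r-i}.
\]
Since \((1+2\eta\lambda)^k-1\le\sqrt e-1<1\), induction yields
\begin{equation}\label{eq:decay}
w_r\le\lambda^{-r}W\qquad\text{for all }r\ge0.
\end{equation}

\emph{Upper bound.} Let \(\|F\|\le1\), and expand \(F((b_j+y_{j\ell})_{j\in S})\) according to the number \(r\) of \(y\)'s. For \(r\ge1\), by \eqref{eq:decouple}, the degree-\(r\) part is \(r^r/r!\) times an average of terms \(B(y_\ell,\dots,y_\ell)\). Here \(B\) depends on a partition \(S_1,\dots,S_r\) of \(S\), and \(B(y^1,\dots,y^r)\) is the coefficient of \(z_1\cdots z_r\) in the polynomial
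\[
F\bigl((b_j+z_iy^i_j)_{i\in[r],\,j\in S_i}\bigr).
\]
If \(t_i>\|y^i\|_{S_i}\), this polynomial is bounded by \(e^{r/2}\) on the torus \(|z_i|=1/t_i\). Cauchy's estimate and Lemma~\ref{lem:first}(b) give
\[
|B(y^1,\dots,y^r)|\le\prod_i\sqrt e\,\|y^i\|_{S_i}\le(2\pi\sqrt e)^r\prod_i\sup_{\psi\in\Psi_{S_i}}|\psi(y^i)|.
\]
Apply Lemma~\ref{lem:glue} on the span of \(y_1,\dots,y_k\). Since \(2\pi e^{3/2}<30\), we obtain from \eqref{eq:decay} that
\[
\D_S(c)\le\sum_{r\ge0}(30k)^rw_r\le2W.
\]

\emph{Lower bound.} Fix \(1\le r<k\) and admissible families \((\varphi_j)_{j\in S_i}\) on disjoint sets \(S_1,\dots,S_r\subseteq S\). Let \(\theta=6^{-k}\) and
\[
v_i(\ell):=\prod_{j\in S_i}\varphi_j^\theta(x_{j\ell})=1+\sum_{s\ge1}\theta^s\sigma_{is}(\ell),
\]
where \(\sigma_{is}(\ell)\) is the \(s\)th elementary symmetric polynomial in the numbers \(\varphi_j(y_{j\ell})\), \(j\in S_i\). Multiplying out, and using \(\tau_j\) on the unused coordinates, we get
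\[
\Bigl|\sum_\ell c_\ell\prod_{i=1}^r(v_i(\ell)-1)\Bigr|\le(1+e)^r\,\Dp_S(c).
\]
On the other hand,
\[
\prod_{i=1}^r(v_i-\one)=\sum_{s_1,\dots,s_r\ge1}\theta^{s}\prod_{i=1}^r\sigma_{is_i},\qquad s:=s_1+\dots+s_r.
\]
The term with \(s=r\) is \(\theta^r\) times the product that appears in the definition of \(w_r\). For each \(s>r\) there are at most \(2^s\) terms. Applying \eqref{eq:decouple} within each \(S_i\) shows that \(|\sum_\ell c_\ell\prod_i\sigma_{is_i}(\ell)|\le e^sw_s\). Taking the supremum over the families and using \eqref{eq:decay},
\[
\theta^rw_r\le4^r\,\Dp_S(c)+\sum_{s>r}(6\theta)^sw_s
\le4^r\,\Dp_S(c)+2W(6\theta/\lambda)^{r+1}.
\]
Multiplication by \((\lambda/\theta)^r\) gives \(\lambda^rw_r\le(4\lambda/\theta)^k\,\Dp_S(c)+W/30\). The same bound holds for \(r=0\), because \(w_0\le\Dp_S(c)\). Maximize over \(r<k\) and rearrange.
\end{proof}

\subsection{Distant components}

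Now suppose that all \(x_{j\ell}\) are states. A \emph{test vector on \(A\subseteq[n]\)} is a vector \(v\in\C^k\) of the form \(v(\ell)=\prod_{j\in A}\varphi_j(x_{j\ell})\) with \(\|\varphi_j\|\le1\). Its coordinates have modulus at most one. The formula
\[
d_A(\ell,\ell'):=\sup\{|v(\ell)-v(\ell')|:v\text{ is a test vector on }A\}
\]
defines a pseudometric on \([k]\).

\begin{lemma}\label{lem:far}
Let \(\emptyset\ne\cC\subsetneq[k]\) and \(0<\gamma\le1\). Suppose there are pairwise disjoint sets \(A_{\ell\ell'i}\subseteq[n]\), indexed by \(\ell\in\cC\), \(\ell'\notin\cC\) and \(i\in[k]\), with \(d_{A_{\ell\ell'i}}(\ell,\ell')>\gamma\). Then
\[
\Dp(c\one_\cC)\le(8/\gamma)^{k^2}\,\Dp(c).
\]
\end{lemma}

\begin{proof}
Say that \(u\in\C^k\) \emph{costs at most \(L\) on \(A\)} if it is a linear combination of test vectors on \(A\) whose coefficients have total modulus at most \(L\). The vector \(\one\) costs at most \(1\) on every set, and costs on disjoint sets multiply.

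Fix \(i\), and choose a test vector \(v\) on \(A_{\ell\ell'i}\) with \(|v(\ell)-v(\ell')|>\gamma\). Then
\[
u_{\ell\ell'}:=\frac{v-v(\ell')\one}{v(\ell)-v(\ell')}
\]
equals \(1\) at \(\ell\), vanishes at \(\ell'\), and costs at most \(2/\gamma\). The identity
\[
\one_\cC=\one-\prod_{\ell\in\cC}\Bigl(\one-\prod_{\ell'\notin\cC}u_{\ell\ell'}\Bigr)
\]
shows that \(\one_\cC\) costs at most \((4/\gamma)^{k^2}\) on \(A_i:=\bigcup_{\ell,\ell'}A_{\ell\ell'i}\). This holds for each of the \(k\) disjoint sets \(A_i\).

Let \(v\) be any test vector on \([n]\). Factor it as \(v_0v_1\cdots v_k\), where \(v_i\) comes from \(A_i\) and \(v_0\) from the remaining coordinates. By \eqref{eq:CH}, \(v_1\cdots v_k\) is a combination of fewer than \(2^k\) proper subproducts, with coefficients of modulus at most one. Each subproduct leaves some \(A_i\) unused, and we represent \(\one_\cC\) on that set. Hence \(v\one_\cC\) costs at most \(2^k(4/\gamma)^{k^2}\) on \([n]\), and the lemma follows.
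\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The first inequality is clear. We prove the second by induction on \(k\), starting from \(C_1=1\). Let \(k\ge2\), and call \(S\) \emph{tight} if \(d_S(\ell,\ell')\le\eta/30\) for all \(\ell,\ell'\). Take \(b_j=x_{j1}\). For a tight \(S\), Lemma~\ref{lem:first}(c) with \(s=0\) gives \(\|y_\ell\|_S\le\eta\). By Proposition~\ref{prop:near},
\begin{equation}\label{eq:block}
\D_S\le K\,\Dp_S.
\end{equation}
This inequality also holds, trivially, when \(S\) is a singleton.

Scan \([n]\) from left to right, closing an interval as soon as it ceases to be tight. We obtain intervals \(A_1,\dots,A_m\) and a tight remainder. Each \(A_i\) consists of a tight interval, possibly empty, followed by one coordinate.

\emph{Few intervals.} Suppose that \(m<k^4\). Then \([n]\) splits into \(q\le2k^4\) blocks \(S_1,\dots,S_q\) satisfying \eqref{eq:block}. Given \(\|F\|\le1\), define a multilinear form on \((\C^k)^q\) by
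\[
B(a^1,\dots,a^q):=\sum_{\ell_1,\dots,\ell_q}a^1_{\ell_1}\cdots a^q_{\ell_q}\,F\bigl((x_{j\ell_i})_{i\in[q],\,j\in S_i}\bigr).
\]
Applying the definition of \(\D_{S_i}\) one block at a time gives
\[
|B(a^1,\dots,a^q)|\le\prod_i\D_{S_i}(a^i)\le K^q\prod_i\Dp_{S_i}(a^i).
\]
Lemma~\ref{lem:glue}, with \(y_{i\ell}\) the \(\ell\)th basis vector of \(\C^k\), yields \(\D(c)\le(kK)^{2k^4}\Dp(c)\).

\emph{Many intervals.} Suppose that \(m\ge k^4\), and put \(\gamma=\eta/(30k)\). Join \(\ell\) to \(\ell'\) if \(d_{A_i}(\ell,\ell')>\gamma\) for fewer than \(k^3\) indices \(i\). If this graph had a spanning tree, then for some \(i\) every edge of the tree would have \(d_{A_i}\)-length at most \(\gamma\). The triangle inequality would make \(A_i\) tight, which it is not.

So the graph has a component \(\cC\ne[k]\). Each pair \(\ell\in\cC\), \(\ell'\notin\cC\) is separated by more than \(\gamma\) on at least \(k^3\) intervals. Lemma~\ref{lem:far} requires at most \(k^3/4\) distinct intervals in all, so they can be chosen greedily. Apply that lemma and the induction hypothesis to \(\cC\) and to its complement:
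\[
\D(c)\le\D(c\one_\cC)+\D(c\one_{[k]\setminus\cC})\le2C_{k-1}(8/\gamma)^{k^2}\,\Dp(c).
\]
We may therefore take \(C_k=\max\{(kK)^{2k^4},\,2(8/\gamma)^{k^2}C_{k-1}\}\), which is at most \(\exp(Ck^6)\).

For \eqref{eq:additive}, let \(\cX_j\) be the complex \(L^1\) space of \(\sum_\ell P_{j\ell}\), and let \(\tau_j\) be the integral. Functionals on \(\cX_j\) are bounded functions, and every bounded function on \(\prod_j\mathsf X_j\) defines a multilinear form. Hence
\begin{equation}\label{eq:sandwich}
\Dp(c)\le\Bigl\|\sum_\ell c_\ell\mathbf P_\ell\Bigr\|_1\le\D(c).
\end{equation}
The middle term is \(2\,\TV(\mathbf P,\mathbf Q)\). Finally, a complex function bounded by one is the average of two unimodular functions, so \(\Dp(c)\) is the supremum in \eqref{eq:additive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:score}]
\emph{Separating the clusters.} We first show that
\begin{equation}\label{eq:clusters}
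\Bigl\|\sum_\ell c_\ell\mathbf P_\ell\Bigr\|_1\asymp_k\sum_\cC\Bigl\|\sum_{\ell\in\cC}c_\ell\mathbf P_\ell\Bigr\|_1.
\end{equation}
One direction is the triangle inequality. For the other, fix a cluster \(\cC\ne[k]\), and consider the at most \(k^3/4\) triples \((\ell,\ell',i)\) of Lemma~\ref{lem:far}. Scan \([n]\) from left to right. As soon as the sum of \(H^2(P_{j\ell},P_{j\ell'})\) over the current interval reaches \(1\) for an unserved triple, close the interval and assign it to one such triple. Each interval uses up less than \(2\) of the Hellinger sum of any unserved triple. The total sums exceed \(k^3\), so every triple is served.

On its interval \(A\), the marginals of \(\mathbf P_\ell\) and \(\mathbf P_{\ell'}\) are at total variation distance at least \(1-\prod_{j\in A}(1-H^2(P_{j\ell},P_{j\ell'}))\ge1-1/e\). Theorem~\ref{thm:product} for two components gives \(d_A(\ell,\ell')>1/C_2\). Now \eqref{eq:sandwich}, Theorem~\ref{thm:product} and Lemma~\ref{lem:far} yield
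\[
\Bigl\|\sum_{\ell\in\cC}c_\ell\mathbf P_\ell\Bigr\|_1\le C_k\,\Dp(c\one_\cC)\lesssim_k\Dp(c)\le\Bigl\|\sum_\ell c_\ell\mathbf P_\ell\Bigr\|_1.
\]

\emph{One cluster.} From now on, fix \(\cC\) and let \(\ell\) range over \(\cC\). Since \(H\) is a metric, so is \((\sum_jH^2)^{1/2}\), and all Hellinger sums within \(\cC\) are at most \(k^5\). We have \(0\le1+U_{j\ell}\le k\), so \(U_{j\ell}^2\le4k(\sqrt{1+U_{j\ell}}-1)^2\). By the convexity of \(H^2\),
\begin{equation}\label{eq:variance}
\sum_j\E U_{j\ell}^2\le8k\sum_jH^2(P_{j\ell},M_j)\le8k^6.
\end{equation}
For \(S\subseteq[n]\) and \(a\in\C^\cC\), define
\[
p_S(a):=\E\Bigl|\sum_\ell a_\ell\prod_{j\in S}(1+U_{j\ell})\Bigr|,
\qquad
p'_S(a):=\E\Bigl\|\sum_\ell a_\ell\bigotimes_{j\in S}(1,U_{j\ell})\Bigr\|_2,
\]
where the second sum lies in the Hilbert space \((\C^2)^{\otimes S}\). At \(S=[n]\) and \(a=(c_\ell)_{\ell\in\cC}\), these are the summands in \eqref{eq:clusters} and \eqref{eq:main}, respectively. It remains to prove that \(p_{[n]}\asymp_kp'_{[n]}\).

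We put two norms on \(L^1(M_j)\): the usual one, and
\[
\|f\|':=\E\bigl(|\E f|^2+|f-\E f|^2\bigr)^{1/2}.
\]
For both, \(\tau_j=\E\) has norm one and \(b_j=1\) is a state. Take \(y_{j\ell}=U_{j\ell}\), and use primes for objects built from the second norm. The map \(f\mapsto(\E f,f-\E f)\) embeds that norm isometrically in \(L^1(M_j;\C^2)\). Both \(p_S\) and \(p'_S\) are suprema over test functions bounded by one, scalar for \(p_S\) and vector-valued for \(p_S'\). Each test function defines a multilinear form of norm at most one, and tensor products of test functions are test functions. Therefore
\begin{equation}\label{eq:sandwich2}
\Dp_S\le p_S\le\D_S,\qquad(\Dp_S)'\le p'_S\le\D'_S.
\end{equation}

Next we compare the first-order norms. For complex \(f\) with \(\E f=0\),
\[
g_j(f)=\max_{|z|=1}\E|1+zf|-1,\qquad g_j'(f)=\E\sqrt{1+|f|^2}-1.
\]
The inequality \(|1+w|-1-\Re w\le2\min\{|w|^2,|w|\}\) gives \(g_j\le5g_j'\). Also,
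\[
|1+w|+|1-w|\ge2\sqrt{1+(\Im w)^2},
\]
and one of \(w,\mathrm iw\) has imaginary part of modulus at least \(|w|/\sqrt2\). Averaging over \(z\in\{\pm1,\pm\mathrm i\}\) gives \(g_j\ge g_j'/4\). By convexity, and because \(g_j'(f)\le\E|f|^2/2\),
\begin{equation}\label{eq:compare}
\tfrac14\|y\|'_S\le\|y\|_S\le5\|y\|'_S,
\qquad
\|y\|'_S\le\Bigl(\sum_{j\in S}\E|y_j|^2\Bigr)^{1/2}.
\end{equation}
By Lemma~\ref{lem:first}(a),(b), the seminorms defined by \(\Psi_S\) and \(\Psi'_S\) are thus equivalent, uniformly in \(S\). Lemma~\ref{lem:glue}, applied to the forms \(B=\psi_1\otimes\dots\otimes\psi_r\), shows that \(w_r\) and \(w_r'\) agree up to a factor \((Ck)^r\). Hence \(W\asymp_kW'\).

Call \(S\) \emph{light} if \(\sum_{j\in S}\sum_\ell\E U_{j\ell}^2\le(\eta/5)^2\). For a light \(S\), \eqref{eq:compare} shows that Proposition~\ref{prop:near} applies to both norms. (If \(|\cC|<k\), add zero perturbations with zero coefficients.) Together with \eqref{eq:sandwich2}, it gives
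\[
p_S\asymp_kW\asymp_kW'\asymp_kp_S'.
\]
For singletons we also have \(p_S\asymp p_S'\), since \(\|f\|_1/\sqrt2\le\|f\|'\le3\|f\|_1\).

By \eqref{eq:variance}, a left-to-right scan splits \([n]\) into \(q\le Ck^{11}\) blocks \(S_i\), each light or a singleton. Let \(K'\lesssim_k1\) be a constant of equivalence of \(p_{S_i}\) and \(p'_{S_i}\) that works for all blocks. A test function for \(p_{[n]}\) defines a multilinear form on \((\C^\cC)^q\), bounded by \(\prod_ip_{S_i}\le(K')^q\prod_ip'_{S_i}\). Apply Lemma~\ref{lem:glue} with the test functions for \(p'_{S_i}\) as the families \(\Psi_i\). Their tensor products are test functions for \(p'_{[n]}\), so
\[
p_{[n]}\le(kK')^q\,p'_{[n]}.
\]
Exchanging the roles of \(p\) and \(p'\) gives the reverse bound.
\end{proof}

\begin{remark}[Limitations]\label{rem:sharp}
Complex scalars are essential in Theorem~\ref{thm:product}. The measures \(\Ber(\frac12\pm\frac1{2\sqrt n})^{\otimes n}\) are at distance \(\gtrsim1\). The extreme real product tests are signed parities, and their expectations differ by at most \(2/\sqrt n\).

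Also, \(C_k\gtrsim\sqrt k\), already for \(n=2\). An \(m\times m\) Hadamard matrix divided by \(m^2\) is a signed measure of norm one. Splitting each row by sign writes it as a combination of at most \(2m\) product measures, while its integral against a product test has modulus at most \(m^{-1/2}\).
\end{remark}

\section{Examples and applications}

\subsection{Binomial mixtures}

Let \(P_{j\ell}=\Ber(p_\ell)\) for all \(j\). By sufficiency, \(\TV(\mathbf P,\mathbf Q)\) is the distance between the corresponding mixtures of binomial laws. For a cluster \(\cC\), let \(\bar p\) be the average of its parameters, and put
\[
\mu_r(\cC):=\sum_{\ell\in\cC}c_\ell(p_\ell-\bar p)^r,
\qquad
s(\cC):=\min\Bigl\{n,\sqrt{\frac n{\bar p(1-\bar p)}}\Bigr\}.
\]

\begin{corollary}
For all \(p_1,\dots,p_k\in[0,1]\),
\[
\TV(\mathbf P,\mathbf Q)\asymp_k\sum_\cC\ \max_{0\le r\le\min\{n,|\cC|-1\}}s(\cC)^r\,|\mu_r(\cC)|.
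\]
\end{corollary}

\begin{proof}
Fix \(\cC\). The case \(\bar p\in\{0,1\}\) is trivial, so by symmetry assume \(0<\bar p\le1/2\). Then \(U_{j\ell}=(p_\ell-\bar p)\zeta_j\), where \(\zeta_j\) equals \(1/\bar p\) with probability \(\bar p\) and \(-1/(1-\bar p)\) otherwise. The summand in \eqref{eq:main} is \(\E(\sum_{r\le n}\mu_r^2\sigma_r)^{1/2}\), where \(\sigma_r\) is the \(r\)th elementary symmetric polynomial in the \(\zeta_j^2\).

Jensen's inequality and the subadditivity of the square root give \(\E\sqrt{\sigma_r}\le(2s)^r/\sqrt{r!}\). By \eqref{eq:variance}, \(s|p_\ell-\bar p|\le3k^3\). The sequence \(s^r\mu_r\) satisfies the linear recurrence with characteristic roots \(s(p_\ell-\bar p)\), so
\[
s^r|\mu_r|\le(6k^4)^r\max_{i<|\cC|}s^i|\mu_i|.
\]
Summing over \(r\le n\) proves the upper bound; if \(n<|\cC|\), the recurrence is not needed.

For the lower bound, let \(r\le\min\{n,k-1\}\), and let \(N\) be the number of ones among the \(Z_j\). Then \(\sigma_r\ge\binom Nr\bar p^{-2r}\). If \(n\bar p\ge2k\), use \(\mathbb P(N\ge\lfloor n\bar p\rfloor)\ge1/2\). Otherwise, use \(\mathbb P(N=r)\gtrsim_k(n\bar p)^r\). In both cases \(\E\sqrt{\sigma_r}\gtrsim_ks^r\).
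\end{proof}

For two products, this is the Bernoulli estimate discussed in~\cite{AKVZ}.

\subsection{Adaptive experiments}

Suppose a hidden label \(\ell\) is drawn from \(\alpha\) or from \(\beta\). We may then use each of \(n\) Markov kernels \(R_{1\ell},\dots,R_{n\ell}\) between finite sets once, choosing inputs in the light of earlier outputs. The \emph{bias} of a test is the difference between its acceptance probabilities under \(\alpha\) and \(\beta\).

Norm complex kernels by \(\max_x\sum_y|R(x,y)|\), and let \(\tau_j\) be the sum of a fixed row. By backward induction, the expected \(\pm1\) decision of an adaptive test is a multilinear form of norm at most one. The norm of a kernel is attained by choosing one input and one test function. Theorem~\ref{thm:product} therefore shows that inputs fixed in advance achieve at least \(1/C_k\) of the optimal adaptive bias.

\subsection{Quantum states and channels}

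Replace the kernels by finite-dimensional quantum channels \(\mathcal N_{j\ell}\). On linear maps between matrix algebras, use the diamond norm
\begin{equation}\label{eq:diamond}
\|\Phi\|_\diamond=\sup|\varphi(\Phi)|,\qquad
\varphi(\Phi)=\tr\bigl[G\,(\Phi\otimes\mathrm{id})(|u\rangle\langle w|)\bigr].
\end{equation}
The supremum is over reference systems, unit vectors \(u,w\) and unitaries \(G\). With \(\tau_j(\Phi)=\tr\Phi(\rho_j)\) for a fixed density matrix \(\rho_j\), channels are states.

A \emph{general test}~\cite{BMQ} is a pair of forms \(F_b(\Phi_1,\dots,\Phi_n)=\tr[Y_b\bigotimes_jJ(\Phi_j)]\), \(b\in\{0,1\}\). Here \(J\) denotes the Choi matrix, \(Y_b\ge0\), and \(F_0+F_1=1\) on every tuple of channels. This class contains all adaptive circuits and all strategies with indefinite causal order.

A \emph{cat test} is the following parallel strategy. Prepare \((|0\rangle\bigotimes_ju_j+|1\rangle\bigotimes_jw_j)/\sqrt2\) and apply the channels. Measure the \(j\)th output and its reference in an eigenbasis of a unitary \(G_j\), obtaining an eigenvalue \(\omega_j\). Then measure \(\omega|1\rangle\langle0|+\bar\omega|0\rangle\langle1|\) on the control qubit, where \(\omega=\omega_0\prod_j\omega_j\) and \(\omega_0\) is a fixed phase. Let \(\mathsf b_{\rm gen}\) and \(\mathsf b_{\rm cat}\) be the optimal biases of the two classes.

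\begin{corollary}\label{cor:quantum}
For mixtures of product channels with \(k\) components in all,
\[
\mathsf b_{\rm cat}\le\mathsf b_{\rm gen}\le C_k\,\mathsf b_{\rm cat}.
\]
For mixtures of product states, measuring each subsystem in a basis fixed in advance achieves at least \(1/C_k\) of the trace distance.
\end{corollary}

\begin{proof}
The expected outcome of a cat test is \(\Re(\omega_0\prod_j\varphi_j(\Phi_j))\), with \(\varphi_j\) as in \eqref{eq:diamond}. By the bipolar theorem, \(\mathsf b_{\rm cat}=\Dp(c)/2\). It now suffices to check that \(F=F_0-F_1\) has norm at most one, for then \(\mathsf b_{\rm gen}\le\D(c)/2\).

If \(\|\Phi\|_\diamond<1\), then \(\Phi(X)=\sum_aA_aXB_a^*\) with \(\sum_aA_a^*A_a\le I\) and \(\sum_aB_a^*B_a\le I\); see~\cite{KSV,Watrous}. Let \(\Phi^A\) and \(\Phi^B\) be the completely positive maps with Kraus operators \((A_a)\) and \((B_a)\). Since \(Y_b\ge0\), the Cauchy--Schwarz inequality gives
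\[
|F(\Phi_1,\dots,\Phi_n)|^2\le(F_0+F_1)(\Phi_1^A,\dots,\Phi_n^A)\cdot(F_0+F_1)(\Phi_1^B,\dots,\Phi_n^B).
\]
Each map on the right becomes a channel when a suitable completely positive map is added, so both factors are at most one. For states, the inputs are trivial and the control qubit is not needed.
\end{proof}

Without a bound on \(k\), the statement about states fails: separable states can hide data from local measurements~\cite{EW}. Adaptivity can strictly help even for two channels~\cite{HHLW}. For many uses of one channel, asymptotic comparisons of parallel and general strategies appear in~\cite{WLP,ZW}. Corollary~\ref{cor:quantum} holds at every \(n\), for non-identical channels and arbitrarily small bias.

\subsection{Two product channels}

For two components, the scalar equation of~\cite{AKVZ} extends to channels. Consider \(\bigotimes_j\mathcal N_j\ne\bigotimes_j\mathcal M_j\), and put \(\Lambda_j=(\mathcal N_j+\mathcal M_j)/2\) and \(\Delta_j=(\mathcal N_j-\mathcal M_j)/2\).

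\begin{theorem}
Let \(T>0\) be the unique solution of
\begin{equation}\label{eq:scalar}
\sum_{j=1}^n\log\Bigl\|\Lambda_j+\frac{\mathrm i}T\Delta_j\Bigr\|_\diamond=\frac12.
\end{equation}
Then \(\mathsf b_{\rm cat}\asymp\bigl\|\bigotimes_j\mathcal N_j-\bigotimes_j\mathcal M_j\bigr\|_\diamond\asymp\mathsf b_{\rm gen}\asymp\min\{1,T\}\).
\end{theorem}

\begin{proof}
The function \(\kappa_j(r):=\|\Lambda_j+\mathrm ir\Delta_j\|_\diamond-1\) is convex, nonnegative and zero at \(r=0\). It is unbounded if \(\Delta_j\ne0\). So \(T\) exists and is unique.

Take \(b_j=\Lambda_j\) and \(T_0=\|(\Delta_j)\|_{[n]}\). Lemma~\ref{lem:first}(c) with \(s=-1\) gives \(\mathsf b_{\rm cat}\gtrsim\min\{1,T_0\}\). For a general test, \(f(z)=F((\Lambda_j+z\Delta_j)_j)\) is bounded by \(\sqrt e\) on \(|z|\le1/T_0\). If \(T_0\le1\), the Schwarz lemma applied to the odd part of \(f\) bounds the bias \(|f(1)-f(-1)|/2\) by \(\sqrt e\,T_0\). Thus \(\mathsf b_{\rm gen}\lesssim\min\{1,T_0\}\). Half the diamond distance is the optimal parallel bias, so it lies between \(\mathsf b_{\rm cat}\) and \(\mathsf b_{\rm gen}\).

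We claim that
\begin{equation}\label{eq:rotate}
\kappa_j(r)\le g_j(r\Delta_j)\le2\kappa_j(r)\qquad(r>0).
\end{equation}
By \eqref{eq:scalar}, \(1/2\le\sum_j\kappa_j(1/T)\le\sqrt e-1\). So \eqref{eq:rotate} and convexity give \(T\le T_0\le3T\), which proves the theorem.

Only the second inequality in \eqref{eq:rotate} needs proof. Drop the index \(j\). Choose \(\varphi\) as in \eqref{eq:diamond} with \(a:=\varphi(\Lambda)\ge0\) and \(a+r|\varphi(\Delta)|\ge1+g(r\Delta)\). Choose a phase \(\omega\) with \(\bar\omega\varphi(\Delta)=-|\varphi(\Delta)|\). Add a qubit to the reference, and set
\[
V=|1\rangle\langle0|\otimes G+|0\rangle\langle1|\otimes G^*,\qquad
\xi=\frac{|0\rangle u+\omega|1\rangle w}{\sqrt2},\qquad
\tilde\xi=\frac{|1\rangle w+\omega|0\rangle u}{\sqrt2}.
\]
Then \((I+\mathrm iV)/\sqrt2\) is unitary. Since \(\langle\tilde\xi,\xi\rangle\) is real, \((\xi+\mathrm i\tilde\xi)/\sqrt2\) is a unit vector. Let \(\varphi'\) be the functional \eqref{eq:diamond} with \((G,u,w)\) replaced by \(((I+\mathrm iV)/\sqrt2,\ \xi,\ (\xi+\mathrm i\tilde\xi)/\sqrt2)\).

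Write \(\Phi^\dagger\) for the adjoint of \(\Phi\otimes\mathrm{id}\). For Hermiticity-preserving \(\Phi\),
\[
\langle\xi|\Phi^\dagger(V)|\xi\rangle=\Re(\bar\omega\varphi(\Phi)),\qquad
\langle\tilde\xi|\Phi^\dagger(V)|\xi\rangle=\Re\varphi(\Phi).
\]
Since \(\Lambda^\dagger(I)=I\) and \(\Delta^\dagger(I)=0\), we get \(\Re\varphi'(\Lambda)=(1+a)/2\) and \(\Im\varphi'(\Delta)=-|\varphi(\Delta)|/2\). Hence
\[
1+\kappa(r)\ge\Re\varphi'(\Lambda+\mathrm ir\Delta)=\frac{1+a+r|\varphi(\Delta)|}2\ge1+\frac{g(r\Delta)}2.\qedhere
\]
\end{proof}

For probability measures, the norm in \eqref{eq:scalar} is \(\E\sqrt{1+U_j^2/T^2}\), and we recover \cite[Theorem~1.2]{AKVZ}. For two product quantum states, a constant-factor convex proxy is due to He, Myrisiotis, Nie and Wan~\cite{HMNW}, whose lower bound also passes through local measurements. Fidelity-based bounds for channel discrimination appear in~\cite{HMNW2,NW}.

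\subsection*{Use of generative AI}
This paper was written by an AI system.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AKVZ} A.~Avital, A.~Kontorovich, R.~Vershynin and G.~Zou, \emph{Total variation distance between product distributions: an analytic proxy}, arXiv:2609.21049.
\bibitem{BMQ} J.~Bavaresco, M.~Murao and M.~T.~Quintino, \emph{Strict hierarchy between parallel, sequential, and indefinite-causal-order strategies for channel discrimination}, Phys. Rev. Lett. 127 (2021), 200504.
\bibitem{BCFM} A.~Bhattacharyya, G.~Cormode, Y.~Fu and K.~S.~Meel, \emph{Total variation distance estimation through domain reduction}, arXiv:2609.18707.
\bibitem{Bourgain} J.~Bourgain, \emph{Walsh subspaces of \(L^p\)-product spaces}, S\'eminaire d'Analyse Fonctionnelle 1979--1980, \'Ecole Polytechnique.
\bibitem{ChenMoitra} S.~Chen and A.~Moitra, \emph{Beyond the low-degree algorithm: mixtures of subcubes and their applications}, STOC 2019.
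\bibitem{dlPG} V.~H.~de la Pe\~na and E.~Gin\'e, \emph{Decoupling: from dependence to independence}, Springer, 1999.
\bibitem{EW} T.~Eggeling and R.~F.~Werner, \emph{Hiding classical data in multipartite quantum states}, Phys. Rev. Lett. 89 (2002), 097905.
\bibitem{EU} H.~Eisenmann and A.~Uschmajew, \emph{Maximum relative distance between real rank-two and rank-one tensors}, Ann. Mat. Pura Appl. 202 (2023).
\bibitem{FFYZ} W.~Feng, Y.~Fu, M.~Yang and A.~Zhang, \emph{On computing total variation distance between mixtures of product distributions}, arXiv:2605.03839.
\bibitem{FernandezUnzueta} M.~Fern\'andez-Unzueta, \emph{The Segre cone of Banach spaces and multilinear operators}, arXiv:1804.10641.
\bibitem{Fu} Y.~Fu, \emph{On deterministically computing total variation distance via zonotope compression}, arXiv:2609.24235.
\bibitem{GordonSchulman} S.~L.~Gordon and L.~J.~Schulman, \emph{Hadamard extensions and the identification of mixtures of product distributions}, IEEE Trans. Inform. Theory 68 (2022).
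\bibitem{HHLW} A.~W.~Harrow, A.~Hassidim, D.~W.~Leung and J.~Watrous, \emph{Adaptive versus nonadaptive strategies for quantum channel discrimination}, Phys. Rev. A 81 (2010), 032339.
\bibitem{HMNW} K.~He, D.~Myrisiotis, J.~Nie and Z.~Wan, \emph{Approximating the trace distance between product quantum states}, arXiv:2608.01841.
\bibitem{HMNW2} Z.~Huang, J.~J.~Meyer, T.~Nuradha and M.~M.~Wilde, \emph{Query complexities of quantum channel discrimination and estimation: a unified approach}, arXiv:2511.10832.
\bibitem{KSV} A.~Yu.~Kitaev, A.~H.~Shen and M.~N.~Vyalyi, \emph{Classical and quantum computation}, Amer. Math. Soc., 2002.
\bibitem{NW} T.~Nuradha and M.~M.~Wilde, \emph{Query complexity of classical and quantum channel discrimination}, arXiv:2504.12989.
\bibitem{Rudin} W.~Rudin, \emph{Real and complex analysis}, third ed., McGraw-Hill, 1987.
\bibitem{Watrous} J.~Watrous, \emph{Semidefinite programs for completely bounded norms}, Theory Comput. 5 (2009), 217--238.
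\bibitem{WLP} W.~Wei, Y.~Li and S.~Pang, \emph{Fundamental limits of quantum metrology beyond fixed causal order}, arXiv:2609.05355.
\bibitem{ZW} C.~Zhu and X.~Wang, \emph{Quantum channel Stein theorem beyond definite causal order}, arXiv:2609.30268.
\end{thebibliography}
}

\end{document}
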